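# The asymptotic volume of an $L_p^n$ ball outside a multiple of an $L_q^n$ ball

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $0<p<q<\infty$ and write $\|u\|_{L_q^n}=(n^{-1}\sum_i|u_i|^q)^{1/q}$. We return to a question of V. Milman: which proportion $\Pi(t)$ of the unit ball of $L_p^n$ lies outside $t$ times the unit ball of $L_q^n$? It is zero for $t\ge n^{1/p-1/q}$. Schechtman and Zinn [SZ] proved that $-\log\Pi(t)$ has order $t^pn^{p/q}$ for $t$ between a large constant and $\frac12n^{1/p-1/q}$, and that the same holds on the sphere.

Theorem 5 below gives $\Pi(t)$ itself, up to a factor $1+o(1)$, **uniformly in the whole range $0<t<n^{1/p-1/q}$**. It holds for all $0<p<q<\infty$, on the ball and on the sphere. A corrected Gaussian tail dominates until $t^q$ exceeds its typical value by an explicit multiple of $n^{-(q-p)/(2q-p)}$. From there on, a term due to one large coordinate takes over. For instance, in Milman's case $p=1$, $q=2$, and for fixed $t>\sqrt2$,
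$$\Pi(t)\sim n\exp\Big(-\sqrt{n(t^2-2)}-\frac{t^2+2}{2}+\frac1{2(t^2-2)}\Big).$$
Theorem 6 gives a simpler formula which is also uniform in $q\ge q_0>2p$, for $t$ above an optimal threshold.

Among the results that followed [SZ], Schmuckenschläger [Sch] proved a central limit theorem, and Naor [Nao] proved concentration inequalities with unspecified constants in the exponent. The closest work is that of Kabluchko, Prochno and Thäle [KPT], who found the first-order asymptotics of $\log\Pi(t)$ for fixed $t$. Kaufmann [K] obtained non-logarithmic asymptotics for fixed $t$ in the opposite case $q<p$, where exponential moments exist.

The two-term form of our answer goes back to Nagaev's work [Nag] on independent summands with stretched exponential tails; see also [BKLP]. The emergence of one large coordinate for fixed $t$ was proved in [C] and [Nam]. For $p=1$, $q=2$, a discontinuous transition at the scale above was predicted in [GILM], and related volume estimates for fixed $t$ appear in [AS].

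Section 2 contains the probabilistic tools. The key one is Lemma 2, which rules out two large coordinates for all $t$ at once by moving mass from one to the other. Section 3 contains the two theorems, some remarks, and a corollary with explicit formulas.

## 2. Preliminaries

Put $a=1/p$, $r=q/p$ and $s=t^q$. Let $\nu$ be normalized Lebesgue measure on the ball of $L_p^n$. Let $\mu$ be its radial projection to the sphere, the cone measure, which is the measure used in [SZ]. From now on $\Pi(t)$ is the measure of $\{\|u\|_{L_q^n}>t\}$ under either one. We set
$$b=a(n-1)\ \text{ for }\mu,\qquad b=a(n-1)+1\ \text{ for }\nu,\qquad F(w)=\frac{(anw)^{a-1}}{\Gamma(a)}(1-w)^b.$$
Limits are taken as $n\to\infty$, and $n$ is assumed large. The positive constants $c,C$ never depend on $n$ or $t$.

Let $\xi,\xi_1,\xi_2,\dots$ be independent with density $f(y)=a^ay^{a-1}e^{-ay}/\Gamma(a)$ on $(0,\infty)$. Let $\xi_0=0$ for $\mu$. For $\nu$, let $\xi_0$ be a further independent variable with density $ae^{-ay}$. Define
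$$S=\sum_{i=0}^n\xi_i,\quad W_i=\frac{\xi_i}S,\quad V_i=\frac{W_i}{1-W_1}\ (i\ge2),\quad Z=n^{r-1}\sum_{i=1}^nW_i^r,\quad Z'=n^{r-1}\sum_{i=2}^nV_i^r.$$
Then
$$Z=n^{r-1}W_1^r+(1-W_1)^rZ'.\tag1$$
Fix $\eta>0$ and put
$$L=(1+\eta)\frac{pr}{r-1}\log n,\qquad G=\{\max_i nW_i\le L\},\qquad G'=\{\max_i nV_i\le L\}.$$
Let $\bar Z=n^{-1}\sum_i\min(nW_i,L)^r$, and define $\bar Z'$ in the same way from the $V_i$. On $G$ we have $Z=\bar Z\le L^{r-1}$, and on $G'$ we have $Z'=\bar Z'\le L^{r-1}$.

**Lemma 1.**

1. *$W=(W_i)_{i=1}^n$ is independent of $S$ and has the law of $(|u_i|^p/n)_{i=1}^n$, so $\Pi(t)=P(Z>s)$. The variable $W_1$ is Beta$(a,b)$. The vector $V$ is independent of $W_1$ and has the law of $W$ in dimension $n-1$.*
2. *$P(W_1>w)\sim F(w)$ uniformly as $nw\to\infty$. The variables $nW_1$ and $nV_2$ have densities at most $Cf$. Their $k$-th moments are $(1+O(k^2/n))\,\mathbf E\xi^k$ for $1\le k\le\log n$.*
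3. *For $0\le\theta\le L^{-r}$,*
$$\log\mathbf Ee^{n\theta(\bar Z-\mathbf E\bar Z)}\le\theta^2\sum_i\mathbf E\min(nW_i,L)^{2r}\le n\theta^2L^r\,\mathbf E\bar Z.$$
*The same holds with $\bar Z',V_i$ in place of $\bar Z,W_i$.*

**Proof.** 1. The representation is that of [SZ] and [RR] for $\mu$, and of [BGMN] for $\nu$. It says that $(|u_i|^p/n)$ is Dirichlet distributed, as one checks for any $p>0$ by a change of variables. The other assertions are standard properties of Dirichlet vectors.

2. If $\Theta$ is Beta$(1,b)$, then
$$P(W_1>w)=\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b+1)}\,w^{a-1}(1-w)^b\ \mathbf E\Big(1+\frac{1-w}{w}\Theta\Big)^{a-1}.$$
Here $\Gamma(a+b)/\Gamma(b+1)\sim(an)^{a-1}$, and all moments of $\Theta/w$ tend to zero. The remaining claims follow from the Beta density and Stirling's formula.

3. This is a form of the negative dependence of Dirichlet vectors (cf. [JP], [BGMN]). Let $g\ge0$ be nondecreasing. Given $V$, the function $g(W_1)$ increases with $W_1$, while $\prod_{i=2}^kg((1-W_1)V_i)$ decreases. Chebyshev's association inequality and induction on $k$ give $\mathbf E\prod_ig(W_i)\le\prod_i\mathbf Eg(W_i)$. Take $g(w)=\exp(\theta\min(nw,L)^r)$ and use $e^y\le1+y+y^2$ on $[0,1]$. ∎

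**Lemma 2.** *Fix $p$, $\eta$ and $r_0>1$, and let $D=\{Z>s,\ nW_1>L\}$. Uniformly in $r\ge r_0$ and $s>0$,*
$$P(Z>s)=P(Z>s,\ G)+(1+o(1))\,nP(D\cap G').$$

**Proof.** Let $D^*=D\cap\{W_2\le W_1,\ nV_2>L\}$. We first show that
$$P(D^*)=o(1/n)\,P(D).\tag2$$
Write $W=(w,\ (1-w)v,\ (1-w)(1-v)U)$. By Lemma 1.1, the coordinates $w=W_1$, $v=V_2$ and $U$ are independent.

Let $(w,v,U)\in D^*$. Put $\tilde w=w+(1-w)v/r$ and take any $\tilde v\in[0,1/n]$. Since $(1-w)v\le w$ and $\tilde v\le(1-1/r)v$,
$$\tilde w^r\ge w^r+w^{r-1}(1-w)v\ge w^r+((1-w)v)^r,$$
$$(1-\tilde w)(1-\tilde v)=(1-w)(1-v/r)(1-\tilde v)\ge(1-w)(1-v).$$
Hence $(\tilde w,\tilde v,U)\in D$.

Let $\varphi$ be the density of $W_1$. Since $w\le\tilde w\le2w$, for fixed $v$ we have
$$\varphi(w)\,dw=(w/\tilde w)^{a-1}(1-v/r)^{-b}\varphi(\tilde w)\,d\tilde w\le2(1-v)^{-b/r}\varphi(\tilde w)\,d\tilde w.$$
Integrate in $w$, and then in $v$, $\tilde v$ and $U$, giving both $v$ and $\tilde v$ the law of $V_2$. This yields
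$$P(D^*)\,P(nV_2\le1)\le2\,\mathbf E\big[(1-V_2)^{-b/r};\,nV_2>L\big]\,P(D).$$
We have $P(nV_2\le1)\ge c$. As $V_2$ is Beta$(a,b-a)$, the expectation is at most
$$C\int_L^\infty y^{a-1}e^{-a(1-1/r)y}\,dy\le CL^an^{-1-\eta}.$$
This proves (2).

Exchanging the first two coordinates shows that $P(D,\,W_2>W_1)\le P(D^*)$. Therefore
$$P(D\setminus G')\le nP(D,\,nV_2>L)\le2nP(D^*)=o(1)P(D).$$
On $D\cap G'$, the first coordinate of $W$ is the only one above $L/n$. By symmetry,
$$nP(D\cap G')\le P(Z>s,\ G^c)\le nP(D),$$
and the lemma follows. ∎

Until Theorem 6, $q$ is fixed and $\eta=1$, so that $e^{-aL}\le n^{-2}$. Put
$$m=\mathbf E\xi^r=\frac{p^r\,\Gamma(a+r)}{\Gamma(a)},\qquad\sigma^2=\mathbf E\xi^{2r}-(1+pr^2)m^2.$$
The covariance matrix $\Sigma$ of $X=(\xi-1,\ \xi^r-m)$ is nondegenerate, with $\Sigma_{11}=p$ and $\det\Sigma=p\sigma^2$. Lemma 1 gives, for $0\le\theta\le L^{-r}$,
$$\mathbf E[e^{n\theta(Z-m)};G]+\mathbf E[e^{n\theta(Z'-m)};G']\le Ce^{Cn\theta^2}.\tag3$$

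The transition will occur at $s-m=x_n$, where
$$\gamma=\frac1{2r-1},\qquad\beta=r\gamma(1-\gamma)^{1-1/r},\qquad x_n=\Big(\frac{a\sigma^2}{\beta}\Big)^{r\gamma}n^{-(r-1)\gamma}.$$
With $N=nx_n^2/\sigma^2$ and $v_n=(nx_n)^{1/r}$ we have
$$av_n=\beta N\asymp n^\gamma,\qquad x_nv_n^{r-1}\asymp1.\tag4$$

Let $d=2+\lfloor1/(r-1)\rfloor$, so that $nx_n^{d+1}\to0$. Define the polynomial
$$K(\tau)=\sum_{j=2}^d\frac{\kappa_j(\langle\tau,X\rangle)}{j!},\qquad\tau\in\mathbf R^2,$$
where $\kappa_j$ denotes the $j$-th cumulant. For small $z$, let $\tau(z)$ be the solution near $0$ of $\nabla K(\tau)=(0,z)$, and put
$$I(z)=\tau_2(z)\,z-K(\tau(z)).$$
This function is analytic near $0$, and $I(z)=z^2/2\sigma^2+O(z^3)$. If $q>2p$, then $I(z)=z^2/2\sigma^2$ exactly. With $\Psi(y)$ the standard Gaussian tail probability, set
$$A(z)=\Psi\big(z\sqrt n/\sigma\big)\exp\big(nz_+^2/2\sigma^2-nI(z_+)\big).$$

**Lemma 3.** *Fix $M>0$.*

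1. *Uniformly in $|z|\le Mx_n$, the measures $P(Z-m\in dz,\ G)$ and $P(Z'-m\in dz,\ G')$ have densities $(1+o(1))\sqrt{n/2\pi\sigma^2}\,e^{-nI(z)}$.*
2. *Uniformly in $z\le Mx_n$, $\ P(Z-m>z,\ G)\sim P(Z'-m>z,\ G')\sim A(z)$.*

**Proof.** 1. We use Cramér's change of measure after truncation. Let
$$\Lambda(\tau)=\log\mathbf E[e^{\langle\tau,X\rangle};\,\xi\le L],\qquad dP_\tau=e^{\langle\tau,X\rangle-\Lambda(\tau)}\mathbf 1_{\xi\le L}\,dP.$$
For $|\tau|\le Cx_n$ we have $|\tau|L^r\to0$. So $dP_\tau/dP$ is at most $2$ and tends to $1$ pointwise, uniformly in $\tau$. In particular, the derivatives of $\Lambda$ of order $d+1$ are bounded on this set. The derivatives of order at most $d$ at the origin differ from those of $K$ by $O(n^{-3/2})$. Thus, for $\tau=\tau(z)$,
$$\Lambda(\tau)=K(\tau)+o(1/n),\qquad\nabla\Lambda(\tau)=(0,z)+o(n^{-1/2}).$$

Let $k$ be $n$ or $n-1$. We claim that the sum of $k$ independent copies of $X$ under $P_\tau$ has a continuous density $g_\tau$, and that
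$$\sup_y\big|k\,g_\tau(k\nabla\Lambda(\tau)+\sqrt k\,y)-\varphi_\Sigma(y)\big|\to0$$
uniformly in $\tau$, where $\varphi_\Sigma$ is the $N(0,\Sigma)$ density. Let $\chi$ and $\chi_\tau$ be the characteristic functions of $X$ under $P$ and $P_\tau$. Under $P_\tau$, third moments are bounded and the covariance tends to $\Sigma$. The Fourier proof of the local limit theorem [F, XV.5] then needs only two uniform estimates:

- $\sup_{|\omega|\ge\varepsilon}|\chi_\tau(\omega)|\le1-c(\varepsilon)$ for each $\varepsilon>0$;
- $\int|\chi_\tau|^{2j}\le C$ for some $j$.

Now $\chi_\tau\to\chi$ uniformly, and $|\chi(\omega)|<1$ for $\omega\ne0$. Also $\int|\chi_\tau|^{2j}\le4^j\int|\chi|^{2j}$, by Plancherel's theorem and $P_\tau\le2P$. So it suffices to show that $|\chi(\omega)|\le C|\omega|^{-c}$.

Let $\psi(y)=\omega_1y+\omega_2y^r$, $\alpha=1/(10r)$ and $J=[|\omega|^{-\alpha},|\omega|^\alpha]$, with $|\omega|$ large. Then $P(\xi\notin J)\le C|\omega|^{-a\alpha}$ and $\sup_Jf+\int_J|f'|\le C|\omega|^\alpha$. If $|\omega_2|\ge|\omega|^{1/2}$, then $|\psi''|\ge c|\omega|^{2/5}$ on $J$. Otherwise $|\psi'|\ge|\omega|/4$ on $J$. For monotone $\psi'$ and $j=1,2$, van der Corput's lemma [St, VIII.1.2] states that
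$$\Big|\int_Je^{i\psi}f\Big|\le C\big(\inf_J|\psi^{(j)}|\big)^{-1/j}\Big(\sup_Jf+\int_J|f'|\Big).$$
In both cases this is at most $C|\omega|^{-1/10}$, which proves the claim.

By Lemma 1.1, $nW$ (for $k=n$) and $nV$ (for $k=n-1$) have the law of $(\xi_1,\dots,\xi_k)$ conditioned on $\sum_0^k\xi_i=n$. Consider the joint density of $(\sum_0^k\xi_i,\ \sum_1^k\xi_i^r)$ on the event $\max_{1\le i\le k}\xi_i\le L$. It is continuous. Put $Y=(n-k-\xi_0,\ nz+(n-k)m)$. By the claim and dominated convergence in $\xi_0$, its value at $(n,\ n(m+z))$ is
$$\mathbf E\big[e^{k\Lambda(\tau)-\langle\tau,Y\rangle}g_\tau(Y)\big]\sim\frac{e^{-nI(z)}}{2\pi n\sigma\sqrt p}.$$
Divide by the density of $\sum_0^k\xi_i$ at $n$, which is asymptotic to $(2\pi np)^{-1/2}$, and multiply by $n$.

2. By (3), the region $(M'x_n,\infty)$ has mass at most $Ce^{-cM'^2N}$. This is $o(A(Mx_n))$ if $M'$ is large. By part 1, the interval $[-x_n,x_n]$ has mass $1-o(1)$. It remains to integrate the density over $[z,M'x_n]$ for $z\ge-x_n$. If $z\sqrt n$ is bounded above, the integral is asymptotic to $\Psi(z\sqrt n/\sigma)\sim A(z)$. If $z\sqrt n\to\infty$, then $I'(z)\sim z/\sigma^2$ and $I''\sim\sigma^{-2}$ show that it is asymptotic to $\sigma e^{-nI(z)}/(z\sqrt{2\pi n})\sim A(z)$. ∎

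We next describe the size of the large coordinate; this paragraph applies to every $r>1$. For $0\le y<s<n^{r-1}$, the convex function $\phi(w)=n^{r-1}w^r+(1-w)^ry$ takes the value $s$ exactly once in $(0,1)$. Call that point $w(y)$. By (1), when $Z'<s$, the event $Z>s$ is the event $W_1>w(Z')$. Put
$$\bar w=t^pn^{p/q-1},\qquad\rho=\frac{nw}{1-w},\qquad\ell(y)=-a\log(1-w(y)).$$
The equation $\phi(w)=s$ gives
$$0\le(nw)^r-n(s-y)\le ry\,nw,\qquad0\le\bar w-w\le\bar w(1-w)\,y/s.\tag5$$
Differentiating it in $y$ gives
$$\ell'=\frac{-1}{q(\rho^{r-1}-y)},\qquad\ell''=q\,\ell'^2\big[p(r-1)\rho^{r-2}(n+\rho)\ell'-1\big],\qquad(\log w)'=\frac{pn\ell'}\rho.\tag6$$
By convexity, $s-y\le w\phi'(w)\le rw(\rho^{r-1}-y)$. Hence $w(y)$ is decreasing and, when $nw\ge1$,
$$|(\log F(w(y)))'|\le Cn|\ell'|,\qquad|\ell'|\le\frac{aw}{s-y},\tag7$$
with $C$ depending only on $p$.

**Lemma 4.** *Let $h_\lambda(\zeta)=\zeta^2/2+\beta(\lambda-\zeta)^{1/r}$ for $0\le\zeta\le\lambda$. There is $\varepsilon_0\in(0,1)$ such that, for $\lambda\ge1-\varepsilon_0$, the derivative $h_\lambda'$ has a smallest zero $\zeta_\lambda\in(0,\lambda)$, and $h''_\lambda(\zeta_\lambda)>0$. The set of global minimizers of $h_\lambda$ is $\{\lambda\}$ if $\lambda<1$, is $\{\zeta_1,1\}$ with $\zeta_1=\gamma$ if $\lambda=1$, and is $\{\zeta_\lambda\}$ if $\lambda>1$.*

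**Proof.** The function $h_\lambda'$ is strictly concave and is negative near both endpoints. If it is positive somewhere, it has exactly two zeros, both simple, and the local minima of $h_\lambda$ are the first zero and $\lambda$. The choice of $\beta$ gives
$$h_1'(\gamma)=0,\qquad h_1''(\gamma)=1-\frac1{2r},\qquad h_1(\gamma)=\frac12=h_1(1).$$
This settles $\lambda=1$, and shows by continuity that $h_\lambda'$ is somewhere positive for $\lambda$ near $1$. Finally,
$$\lambda^{-2}h_\lambda(\lambda\zeta)=\zeta^2/2+\lambda^{1/r-2}\beta(1-\zeta)^{1/r}.$$
This equals $1/2$ at $\zeta=1$. For $\zeta<1$ it decreases strictly with $\lambda$, while its derivative in $\zeta$ increases. The remaining assertions follow. ∎

## 3. The main result

Put $x=t^q-m$ and $H(z)=I(z)+\ell(m+z)$. Let $z_*$ be the smallest positive zero of $H'$; the proof shows that it exists wherever it is used. Define
$$A=A(x),\qquad B=\frac{n\,F(w(m+z_*))\,e^{-nI(z_*)}}{\sigma\sqrt{H''(z_*)}}.$$

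**Theorem 5.** *Let $0<p<q<\infty$ and $0<\varepsilon\le\varepsilon_0$. For both $\mu$ and $\nu$, uniformly in $0<t<n^{1/p-1/q}$,*
$$\Pi(t)=(1+o(1))\times\begin{cases}A&\text{if }\ x\le(1-\varepsilon)x_n,\\ A+B&\text{if }\ |x-x_n|<\varepsilon x_n,\\ B&\text{if }\ x\ge(1+\varepsilon)x_n.\end{cases}$$

**Proof.** If $x\le0$, then $A\ge1/2$ and $nP(D)\le nP(nW_1>L)\to0$, so Lemmas 2 and 3 give the result. Since it suffices to argue along subsequences, we may assume that $x>0$ and $x/x_n\to\lambda\in[0,\infty]$.

We begin with the computation that produces $B$. Let $J\subset[-Mx_n,Mx_n]$ be an interval containing $[z_*-cx_n,\ z_*+cx_n]$. Assume that on $J$ we have $nw(m+z)\ge cv_n$ and $c\le H''\le C$, and that $H''(z)=H''(z_*)+o(1)$ whenever $z-z_*=o(x_n)$.

Write $F(w(m+z))=R(z)e^{-n\ell(m+z)}$. By (6),
$$|(\log R)'|\le C|\ell'|(1+n/\rho)\le C/x_n\quad\text{on }J.$$
So $R(z)/R(z_*)$ is bounded on $J$, and tends to $1$ when $z-z_*=o(x_n)$. By Lemma 1.2, Lemma 3.1 and the independence of $W_1$ and $V$,
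$$nP(D\cap G',\ Z'-m\in J)\sim n\sqrt{\frac n{2\pi\sigma^2}}\int_JR(z)e^{-nH(z)}\,dz\sim B.\tag8$$
The last step is dominated convergence after the substitution $z=z_*+y/\sqrt n$, using $x_n\sqrt n\to\infty$.

*Case 1: $\lambda<\infty$.* Lemma 3.2 gives $P(Z>s,\ G)\sim A$, and $\log A=-(\lambda^2/2+o(1))N$. We split $D\cap G'$ according to whether $nW_1\le\delta v_n$, where $\delta>0$ is a small constant.

By (1), $Z\le(nW_1)^r/n+Z'$. Also $|(\log A(z))'|\le Cnx_n$ for $z\le x$. Thus Lemma 3.2 gives
$$nP(D\cap G',\ nW_1\le\delta v_n)\le CnA\ \mathbf E\big[\exp\big(Cx_n(\delta v_n)^{r-1}nW_1\big);\ nW_1>L\big].$$
By (4), we can choose $\delta$ so that $Cx_n(\delta v_n)^{r-1}\le a/4$. The expectation is then $O(L^an^{-3/2})$, so this part is $o(A)$.

Now consider $nW_1>\delta v_n$. Let $0\le\zeta<\zeta'\le\lambda$. If $Z>s$ and $Z'-m\le\zeta'x_n$, then $nW_1\ge((\lambda-\zeta')^{1/r}-o(1))v_n$. By independence, Lemmas 1.2 and 3.2, and (4), the part with $\zeta x_n\le Z'-m\le\zeta'x_n$ has probability at most
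$$\exp\Big(-N\big[\zeta^2/2+\beta\max\{\delta,(\lambda-\zeta')^{1/r}\}-o(1)\big]\Big).$$
The parts with $Z'\le m$ and with $Z'-m\ge\lambda x_n$ satisfy the same bound with $\zeta=\zeta'=0$ and $\zeta=\zeta'=\lambda$ respectively. As finite partitions of $[0,\lambda]$ are refined, these exponents approach the continuous function
$$\tilde h(\zeta)=\zeta^2/2+\beta\max\{\delta,(\lambda-\zeta)^{1/r}\}.$$
It satisfies $\tilde h\ge h_\lambda$ and $\tilde h(\lambda)>h_\lambda(\lambda)$. Note also that $n=e^{o(N)}$.

If $\lambda<1$, Lemma 4 gives $\min\tilde h>\lambda^2/2$. Hence $nP(D\cap G')=o(A)$ and $\Pi(t)\sim A$.

Suppose $\lambda\ge1-\varepsilon_0$. For $z=\zeta x_n$, with $\zeta$ in a compact subset of $[0,\lambda)$, (5) gives $\rho\sim nw\sim v_n(\lambda-\zeta)^{1/r}$. By (4) and (6), uniformly on such sets,
$$\sigma^2x_n^{j-2}H^{(j)}(\zeta x_n)\to h_\lambda^{(j)}(\zeta),\qquad j=0,1,2.$$
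Therefore $z_*$ exists, $z_*/x_n\to\zeta_\lambda$, and $\log B=-(h_\lambda(\zeta_\lambda)+o(1))N$. By Lemma 4, $B=o(A)$ if $\lambda<1$, and $A=o(B)$ if $\lambda>1$.

For $\lambda\ge1$, apply (8) with $J/x_n$ a small closed neighborhood of $\zeta_\lambda$. Outside that neighborhood $\tilde h\ge h_\lambda(\zeta_\lambda)+c$, by Lemma 4. Thus $nP(D\cap G')=(1+o(1))B+o(A)$, and Lemma 2 gives $\Pi(t)\sim A+B$. This proves the theorem in Case 1.

*Case 2: $\lambda=\infty$.* For $m-x_n\le y\le\min\{m+x/2,\ L^{r-1}\}$, (5) gives $\rho\ge nw\ge(nx/2)^{1/r}\gg v_n$. In particular $y=o(\rho^{r-1})$. By (4) and (6),
$$|\ell'|\le C\rho^{1-r}=o(x_n),\qquad|\ell''|\le C(n\rho^{1-2r}+\rho^{2-2r})=o(1).$$
So $H''=\sigma^{-2}+o(1)$ on $J=[-x_n,x_n]$, and $H'(0)=\ell'(m)$ is negative and $o(x_n)$. It follows that $z_*$ exists and is $o(x_n)$, and that (8) applies. With $w_0=w(m)$, we also obtain
$$B\sim nF(w_0)\exp\Big((1+o(1))\frac{n\sigma^2}2\,\ell'(m)^2\Big).\tag9$$
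It now suffices to show that $P(Z>s,\ G)$ and $P(D\cap G',\ Z'-m\notin J)$ are $o(F(w_0))$.

If $Z'<m-x_n$, then $Z>s$ forces $W_1>w_0$. This part has probability at most $P(W_1>w_0)\,P(Z'<m-x_n)=o(F(w_0))$, by Lemma 3.

If $x_n<Z'-m\le x/2$ and $G'$ holds, (7) gives
$$F(w(Z'))\le F(w_0)\exp\big(o(nx_n)(Z'-m)\big).$$
Apply (3) with $\theta=\delta x_n$, for a small constant $\delta$. The probability of this part is at most
$$CF(w_0)\exp\big(-(\delta-C\delta^2-o(1))nx_n^2\big)=o(F(w_0)).$$

There remain the events $\{Z'-m>x/2\}\cap G'$ and $\{Z>s\}\cap G$. Both are empty unless $x\le2L^{r-1}$. In that case (3), with $\theta=x_n$, bounds their probabilities by $\exp(-cNx/x_n)$. On the other hand, (5) gives $nw_0\sim(nx)^{1/r}$, so $F(w_0)\ge\exp(-CN(x/x_n)^{1/r})$. Since $x/x_n\to\infty$ and $r>1$, both probabilities are $o(F(w_0))$. ∎

The bounds of [SZ] are uniform in $q>2p$ once $t$ exceeds a large multiple of $\min\{q,\log n\}^{1/p}$. The next theorem is an exact form of this statement. Put
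$$T=m^{1/q}\ \text{ if }q\le p\log n,\qquad T=n^{-1/q}(p\log n)^{1/p}\ \text{ if }q>p\log n.$$

**Theorem 6.** *Fix $p>0$, $q_0>2p$ and $\varepsilon>0$. For both $\mu$ and $\nu$, uniformly in $q_0\le q<\infty$ and $(1+\varepsilon)T\le t<n^{1/p-1/q}$,*
$$\Pi(t)=(1+o(1))\,nF(w(T^q)).$$

**Proof.** Constants now depend only on $p,q_0,\varepsilon$. Choose $\eta$ by $(1+2\eta)^2=(1+\varepsilon)^p$, so that $s\ge(1+2\eta)^{2r}T^q$. Put $v=(ns)^{1/r}$ and $m'=\mathbf E\bar Z'$. We claim that, for some constant $\delta>0$,
$$\kappa:=L^rv^{2-r}\to0,\qquad\max\{m',T^q\}\le(1-2\delta)s,\qquad nv^{1-r}|m'-T^q|\to0.\tag{10}$$

Suppose first that $r\le(\log n)^{2/3}$. Then $T^q=m\ge1$, and both $m$ and $L^r$ are $n^{o(1)}$. Moreover $v^{r-2}\ge n^{1-2p/q_0}$ and $v^{r-1}\ge n^{1/2}$. Lemma 1.2 gives $|m'-m|\le n^{-1+o(1)}$, and (10) follows.

Suppose next that $r>(\log n)^{2/3}$. Then $L=(1+\eta+o(1))p\log n$. We have $(\mathbf E\xi^k)^{1/k}\sim pk/e$ as $k\to\infty$, and $n^{1/r}r/e\ge\log n$. Hence
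$$(1-o(1))\,p\log n\le n^{1/r}T^p\le\exp\big(2(\log n)^{1/3}\big).$$
So $v\ge(1+2\eta)L$, and $\kappa\le L^2(1+2\eta)^{2-r}\to0$.

Also $m'\le(1+2\eta)^rT^q$. For $r\le\log n$ this follows from $m'\le2m$. For $r>k=\log n$ it follows from
$$m'\le2L^{r-k}\,\mathbf E\xi^k=L^{r-k}(pk)^kn^{-1}e^{o(k)}.$$
This gives the second part of (10). For the third,
$$nv^{1-r}\max\{m',T^q\}=n^{1/r}s^{1/r-1}\max\{m',T^q\}\le n^{1/r}T^p(1+2\eta)^{2-r}\to0.$$
The claim is proved. In particular $v>L$ and $(L/v)^{r-2}\to0$.

Since $W_i\le V_i$, we have $\mathbf E\bar Z\le nm'/(n-1)\le(1-\delta)s$. Lemma 1.3, with $\theta=\delta L^{-r}/2$, gives
$$P(Z>s,\ G)+P(Z'>(1-\delta)s,\ G')\le2\exp(-\delta^2v^2/4\kappa).\tag{11}$$
If $v\le n/2$, then $F(w(T^q))\ge e^{-Cv}$. If $v>n/2$, the left side of (11) vanishes, because $s\ge v^{r-1}/2\gg L^{r-1}$. In either case the left side is $o(F(w(T^q)))$.

The event $\Omega=G'\cap\{Z'\le(1-\delta)s\}$ has probability $1-o(1)$, by (11) and Lemma 1.2. For $0\le y\le(1-\delta)s$, (5) gives $L<\delta^{1/r}v\le nw(y)\le v$. By Lemma 2, it remains to show that $\mathbf E[Q;\Omega]\to1$, where
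$$Q=\frac{P(W_1>w(Z')\mid V)}{P(W_1>w(T^q))}.$$

On the same range of $y$, (7) gives $|(\log F(w(y)))'|\le n\theta$ with $\theta=Cv^{1-r}$. Put $Y=n\theta(\bar Z'-m')$. Since $\theta L^r=C\kappa/v\to0$, Lemma 1.3 gives
$$\log\mathbf Ee^{2Y}\le4n\theta^2L^rs\le C\kappa\to0.$$
As $\mathbf EY=0$, we get $\mathbf E(e^{2Y}-1-2Y)\to0$, so $Y\to0$ in probability. On $\Omega$, (10) and Lemma 1.2 give $|\log Q|\le|Y|+o(1)$. Moreover $Q\le1$ when $Z'\le T^q$, and $Q\le2e^Y$ otherwise. Thus $Q\mathbf 1_\Omega$ is bounded in $L_2$ and tends to $1$ in probability. Its expectation therefore tends to $1$. ∎

**Remarks.**

1. The term $B$ comes from points with exactly one coordinate satisfying $|u_i|^p>L$. When $x\sim x_n$, that coordinate already carries the fraction $1-\gamma$ of the excess $x$, so the transition is discontinuous. For $p=1$, $q=2$ one finds $m=2$, $\sigma^2=4$ and $x_n=3\cdot2^{1/3}n^{-1/3}$.

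2. The threshold $T$ in Theorem 6 is optimal, since $\Pi((1-\varepsilon)T)\to1$. For bounded $r$ this is the law of large numbers. If $r\to\infty$, take $k=(1-\varepsilon')\min\{r,\log n\}$ with $\varepsilon'$ small. With probability tending to one, at least $ne^{-(1+o(1))k}$ of the $\xi_i$ exceed $pk$, and then $Z^{1/r}\ge(1-o(1))pke^{-k/r}\ge(1-\varepsilon'-o(1))T^p$. The condition $q_0>2p$ is also needed: for $q=2p$ and fixed $t$, the exponential factor in (9) does not tend to $1$.

3. In the range of Theorem 6, $\Pi(t)$ lies between two constant multiples of $nF(w(T^q))$ for *every* $n\ge2$, with constants depending only on $p,q_0,\varepsilon$. Only finitely many $n$ need checking. For each of them, (5) and the inclusions $\{W_1>\bar w\}\subset\{Z>s\}\subset\{\max_iW_i>\bar w^2\}$ show that both quantities have order $(1-\bar w)^b$, uniformly in $q$ and $t$.

4. Our error terms are not claimed to be uniform in $p$, or as $q\to p$. We also do not treat the window $t/T\to1$ when $q$ grows with $n$.

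We end with some explicit consequences of Theorem 5.

**Corollary 7.** *Fix $0<p<q<\infty$, and let $t<n^{1/p-1/q}$.*

1. *If $(t^q-m)/x_n\to\infty$, then*
$$\log\Pi(t)\sim\frac np\Big(1-\frac m{t^q}\Big)^{p/q}\log\big(1-t^pn^{p/q-1}\big).$$
*Hence, for each $t_0>m^{1/q}$, the largest $c$ such that $\Pi(t)\le\exp(-ct^pn^{p/q})$ for all $t\ge t_0$ tends to $\frac1p(1-mt_0^{-q})^{p/q}$.*
2. *If $x=t^q-m>0$ is fixed and $v=(nx)^{p/q}$, then*
$$\Pi(t)\sim\frac{n(v/p)^{1/p-1}}{\Gamma(1/p)}\,e^{-v/p}\times\begin{cases}1&\text{if }q>2p,\\ \exp\Big(-\dfrac mp-\dfrac x{2p}+\dfrac{\sigma^2}{2q^2x}\Big)&\text{if }q=2p.\end{cases}$$
3. *Uniformly in $t>0$,*
$$\nu(\|u\|_{L_q^n}>t)\sim(1-t^pn^{p/q-1})\,\mu(\|u\|_{L_q^n}>t).$$

**Proof.** 1. Since $nw_0\gg v_n$, both $\log n$ and $n\ell'(m)^2$ are $o(nw_0)$. So (9) gives $\log\Pi(t)\sim an\log(1-w_0)$. If $s$ is bounded, (5) gives $nw_0\sim(nx)^{1/r}$. If $s\to\infty$, it gives $\log(1-w_0)\sim\log(1-\bar w)$. The last assertion follows from $-\log(1-\bar w)\ge\bar w$, with asymptotic equality at $t=t_0$.

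2. The equation for $w_0$ gives $nw_0=v+(1+o(1))mv^{2-r}$, and (6) gives $\ell'(m)\sim-v^{1-r}/q$. For $r\ge2$ we have $(1-w_0)^b\sim\exp(-anw_0-anw_0^2/2)$. Substitute these in (9).

3. The term $A$ is the same for the two measures, and $\bar w\to0$ wherever $A$ is used. The two values of $B$ have ratio $1-w(m+z_*)$. By (5), this is asymptotic to $1-\bar w$. ∎
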